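\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\one}{\mathbf{1}}

\title{\bfseries Fourier spectrum, pulse area, and bandwidth\\ of the bright $N$-soliton solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that every bright $N$-soliton solution of the focusing nonlinear Schr\"odinger equation is an exact sum of $N$ reparametrized hyperbolic secant pulses, each of area $\pi$. This gives an integral formula for its spatial Fourier spectrum and the sharp inequality $|\widehat q(k,t)|\le\int|q|\,dx\le N\pi$, whose equality cases we classify. A second bound, also with the best constant, decays with the wavenumber. We further prove that the largest spectrum compatible with prescribed eigenvalues is asymptotic to $\pi\sech(\delta(k-k_0))$, where $\delta$ is the first positive zero of an explicit determinant. The worst-case bandwidth follows up to a vanishing error.
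\end{abstract}

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}
iq_t+q_{xx}+2|q|^2q=0,\qquad (x,t)\in\mathbb R^2, \label{NLS}
\end{equation}
governs wave envelopes on deep water and in optical fibers. Zakharov and Shabat solved it by the inverse scattering transform (IST) and found its bright $N$-soliton solutions~\cite{ZS}. These are specified by $N$ eigenvalues and $N$ norming constants. The bandwidth they occupy, however, is determined by the ordinary Fourier transform
\begin{equation*}
\widehat q(k,t)=\int_{-\infty}^{\infty}q(x,t)\,e^{-ikx}\,dx,
\end{equation*}
for which we reserve the word ``spectrum''.

For the fundamental soliton $e^{it}\sech x$, Karjanto~\cite{Karjanto} gave a detailed derivation of $\widehat q=\pi\sech(\pi k/2)\,e^{it}$ and computed the associated widths. Less is known when solitons interact. Lyng and Miller~\cite{LM} approximated, for large $N$, the power spectrum of the Satsuma--Yajima solution with initial profile $N\sech x$~\cite{SY}. Span, Aref, B\"ulow, and ten Brink~\cite{Span} maximized the bandwidth numerically over the soliton phases for $N\le3$, and gave analytical approximations in limiting cases. Vaibhav~\cite{Vaibhav} bounded the variance of the spectrum of any $N$-soliton by combining conservation laws with the maximal amplitude. The pulse area $\int|q|\,dx$, which dominates the spectrum, is known to determine the number of eigenvalues of a real single-lobe pulse~\cite{KS}. A general $N$-soliton is complex-valued and has many lobes, and we are not aware of a sharp bound for either its area or its spectrum.

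This article treats all $N$-solitons with simple eigenvalues, at all times. Theorem~\ref{formula} extends the formula of~\cite{Karjanto} to this class. Theorem~\ref{area}, our main result, states that the area never exceeds $N\pi$, whatever the amplitudes, velocities, positions, and phases. Theorem~\ref{local} gives a bound that depends on the wavenumber, and Theorem~\ref{tail} determines the worst-case spectral tails, including the leading constant.

These four theorems are proved in Section~\ref{spectrum}. Section~\ref{characteristics} applies them to the concentration of the pulse and to its bandwidth, and Section~\ref{conclusion} contains closing remarks.

\section{Spatial Fourier spectrum}\label{spectrum}

A bar denotes entrywise conjugation and a star the conjugate transpose. For a matrix $M$, we write $\re M=(M+M^*)/2$ and $\im M=(M-M^*)/2i$. Fix distinct numbers $p_j=a_j+ib_j$ with $a_j>0$, $j=1,\dots,N$, and put
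\begin{equation*}
a=\sum_{j=1}^Na_j,\qquad D=\diag(p_j),\qquad C=\left[\frac{2}{\bar p_j+p_l}\right]_{j,l=1}^N,\qquad E=\diag\left(c_je^{p_jx+ip_j^2t}\right),
\end{equation*}
where $c_j\in\mathbb C\setminus\{0\}$. With $\one=(1,\dots,1)^T$, the $N$-soliton solutions of~\eqref{NLS} with IST eigenvalues $ip_j/2$ are
\begin{equation}
q(x,t)=2\,\one^T\left(I+E\bar C\bar EC\right)^{-1}E\one. \label{soliton}
\end{equation}
This is~\cite[Eq.~(4.11)]{ADM} for a diagonal matrix, after the reflection $x\mapsto-x$. The $j$th soliton has amplitude $a_j$ and velocity $2b_j$. The case $N=p_1=c_1=1$ is $e^{it}\sech x$.

The matrix $C$ is positive definite, being the Gram matrix of the functions $e^{-p_js/2}$ on $s>0$. Define
\begin{equation*}
A=C^{1/2}DC^{-1/2},\qquad g=C^{-1/2}\one,\qquad K=C^{1/2}E\bar C^{1/2},\qquad S=KK^*,\qquad w=K\bar g.
\end{equation*}
From $CD+\bar DC=2\,\one\one^T$ and $\bar C=C^T$, we obtain
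\begin{equation}
A+A^*=2gg^*,\qquad \|g\|^2=a,\qquad K^T=K,\qquad K_x=AK=KA^T, \label{algebra}
\end{equation}
and~\eqref{soliton} becomes
\begin{equation}
q=2g^*(I+S)^{-1}w. \label{compact}
\end{equation}

\begin{theorem}\label{formula}
Fix $t\in\mathbb R$. There are real-analytic increasing bijections $u_j:\mathbb R\to\mathbb R$ with $\sum_ju_j'=a$, and real-analytic phases $\varphi_j:\mathbb R\to\mathbb R$, such that
\begin{equation}
q(x,t)=\sum_{j=1}^Ne^{i\varphi_j(x)}\,u_j'(x)\sech u_j(x). \label{decomposition}
\end{equation}
The numbers $e^{2u_j(x)}$ are the eigenvalues of $S$. If $x_j$ denotes the inverse function of $u_j$, then
\begin{equation}
\widehat q(k,t)=\int_{-\infty}^{\infty}\sech u\,\sum_{j=1}^Ne^{i\varphi_j(x_j(u))-ikx_j(u)}\,du. \label{exact}
\end{equation}
\end{theorem}

\begin{proof}
The two expressions for $K_x$ in~\eqref{algebra} give two expressions for $S_x$:
\begin{equation}
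S_x=AS+SA^*\qquad\text{and}\qquad S_x=K(A^T+\bar A)K^*=2ww^*. \label{twoways}
\end{equation}
The matrix $S$ is positive definite and real-analytic in $x$. By Rellich's theorem~\cite[Ch.~II, \S6]{Kato}, it has real-analytic eigenvalues $e^{2u_j}$ and real-analytic orthonormal eigenvectors $v_j$ on the whole line. We substitute both expressions~\eqref{twoways} in $(e^{2u_j})'=v_j^*S_xv_j$ and find
\begin{equation}
u_j'=|v_j^*g|^2=e^{-2u_j}|v_j^*w|^2. \label{speed}
\end{equation}
In particular, $u_j'\ge0$ and $\sum_ju_j'=\|g\|^2=a$. Since $K\to0$ as $x\to-\infty$ and $K^{-1}\to0$ as $x\to\infty$, we have $u_j(\pm\infty)=\pm\infty$. By analyticity, the zeros of $u_j'$ are isolated, so $u_j$ is an increasing bijection.

Away from those zeros, the quotient $e^{-u_j}v_j^*w/v_j^*g$ has modulus one by~\eqref{speed}. Its singularities are therefore removable, and
\begin{equation}
v_j^*w=e^{u_j+i\varphi_j}\,v_j^*g \label{phase}
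\end{equation}
for a real-analytic phase $\varphi_j$. Expanding~\eqref{compact} in the eigenvectors gives
\begin{equation*}
q=\sum_{j=1}^N\frac{2(g^*v_j)(v_j^*w)}{1+e^{2u_j}}=\sum_{j=1}^Ne^{i\varphi_j}u_j'\,\frac{2e^{u_j}}{1+e^{2u_j}},
\end{equation*}
which is~\eqref{decomposition}. The substitution $u=u_j(x)$ in the Fourier transform of the $j$th term yields~\eqref{exact}.
\end{proof}

For the fundamental soliton, $u_1=x$ and $\varphi_1=t$, and~\eqref{exact} is the integral evaluated in~\cite{Karjanto}. The idea of following individual solitons through the eigenvalues of a matrix is due to Ruijsenaars and Schneider~\cite{RS}. For real $p_j$ and real $E$, the sum~\eqref{decomposition} is the derivative of $2\operatorname{tr}\arctan K$, an expression familiar from the sine-Gordon equation~\cite{Poppe}. In the complex case, it is the identity~\eqref{speed} that keeps the area of every term equal to $\pi$.

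\begin{theorem}\label{area}
Every $N$-soliton satisfies
\begin{equation}
|\widehat q(k,t)|\le\int_{-\infty}^{\infty}|q(x,t)|\,dx\le N\pi,\qquad (k,t)\in\mathbb R^2. \label{Npi}
\end{equation}
The area equals $N\pi$ at time $t$ if and only if $b_1=\dots=b_N$ and the numbers $c_je^{ia_j^2t}$ all have the same argument. The equality $|\widehat q(k,t)|=N\pi$ holds if and only if, in addition, $k=b_1$.
\end{theorem}

\begin{proof}
Since $\int u_j'\sech u_j\,dx=\pi$, the bound follows from~\eqref{decomposition} and the triangle inequality.

Suppose that the area equals $N\pi$. Then all the factors $e^{i\varphi_j(x)}$ coincide with a single function $\omega(x)$. With $R=S^{1/2}$, relation~\eqref{phase} becomes $w=\omega Rg$, and~\eqref{twoways} gives
\begin{equation}
AR^2+R^2A^*=S_x=2Rgg^*R=R(A+A^*)R. \label{commute}
\end{equation}
This says that the skew-Hermitian matrix $AR-RA^*$ commutes with $R$. Hence
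\begin{equation*}
Y=\frac{1}{2i}(AR-RA^*)R^{-1}
\end{equation*}
is Hermitian and commutes with $R$. Put $A_0=A-iY$, so that $A_0R=(AR+RA^*)/2$ is Hermitian. By~\eqref{commute}, $Z=A_0R$ solves $ZR+RZ=S_x$. So does $Z=R_x$, and the solution is unique because $R>0$. Thus $R_x=A_0R$.

Next we differentiate $w=\omega Rg$ and use $w_x=Aw$. The result is $\omega'Rg=i\omega YRg$, that is, $Yg=bg$ with the real number $b=\omega'/(i\omega)$. Consequently, $Y$ commutes with $gg^*$, and hence with $S_x$. The commutator of $Y$ and $R_x$ then solves $ZR+RZ=0$ and must vanish. It follows that $Y$ commutes with $A_0=R_xR^{-1}$, with $A$, and with $A^*$. The vectors $(A^*)^ng=C^{-1/2}\bar D^n\one$ span $\mathbb C^N$ by the Vandermonde determinant, so $Y=bI$. Now $A-ibI=R_xR^{-1}$ is similar to a Hermitian matrix, and therefore $b_j=b$ for every $j$.

In this situation $C$, $g$, and $A_0$ are real. Both $K$ and $R$ satisfy $A_0Z=ZA_0^T$, and $(K-\omega R)g=0$. Thus $K-\omega R$ annihilates the spanning vectors $(A_0^T)^ng$, and $K=\omega R$. The diagonal matrix $E/\omega=C^{-1/2}RC^{-1/2}$ is then positive definite, which is the stated condition on the arguments.

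Conversely, under the two conditions, $C$ and $g$ are real and $E/\omega$ is positive for $\omega=\omega_0e^{ib_1x}$ with a suitable $|\omega_0|=1$. Then $K=\omega R$, every $e^{i\varphi_j}$ equals $\omega$, and the area is $N\pi$. Finally, $qe^{-ikx}=\omega_0|q|e^{i(b_1-k)x}$ has constant argument exactly when $k=b_1$.
\end{proof}

The profile $N\sech x$ is one of the maximizers, and there are maximizers for every choice of distinct amplitudes. Inequality~\eqref{Npi} is a nonlinear counterpart of a result in control theory, which bounds the $L^1$ norm of an impulse response by twice the sum of its Hankel singular values~\cite{GCP}.

The next theorem improves the spectral bound when $k$ is far from the carrier wavenumbers $b_j$. We use the following standard facts from the IST~\cite{ZS,FT}. An $N$-soliton decays exponentially in $x$ and has $\int|q|^2dx=2a$. For real $k$, the solution of the Zakharov--Shabat system
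\begin{equation}
\alpha_x=q\beta,\qquad \beta_x=-\bar q\alpha-ik\beta,\qquad (\alpha,\beta)\to(1,0)\ \text{ as }x\to-\infty, \label{ZSsystem}
\end{equation}
satisfies $|\alpha|^2+|\beta|^2=1$. As $x\to\infty$, it tends to $(\alpha_\infty,0)$, where
\begin{equation*}
\alpha_\infty(k)=\prod_{j=1}^N\frac{k-b_j+ia_j}{k-b_j-ia_j}.
\end{equation*}

\begin{theorem}\label{local}
Every $N$-soliton satisfies
\begin{equation}
|\widehat q(k,t)|\le\pi\left(a\sum_{j=1}^N\frac{a_j}{a_j^2+(k-b_j)^2}\right)^{1/2},\qquad (k,t)\in\mathbb R^2. \label{poisson}
\end{equation}
For each $N$, the constant $\pi$ is the best possible.
\end{theorem}

\begin{proof}
Differentiating~\eqref{ZSsystem} in $k$ gives $(\bar\alpha\alpha_k+\bar\beta\beta_k)_x=-i|\beta|^2$. Hence
\begin{equation}
\int_{-\infty}^{\infty}|\beta|^2dx=i\,\frac{\alpha_\infty'(k)}{\alpha_\infty(k)}=2\sum_{j=1}^N\frac{a_j}{a_j^2+(k-b_j)^2}. \label{beta}
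\end{equation}
We shall subtract a total derivative from $qe^{-ikx}$ so that the remainder is at most $\frac\pi2|q||\beta|$ in modulus. Introduce spherical coordinates, with $0\le\vartheta\le\pi$, by
\begin{equation*}
|\alpha|^2-|\beta|^2=\cos\vartheta,\qquad z:=-2\alpha\bar\beta e^{-ikx}=e^{i\psi}\sin\vartheta.
\end{equation*}
Then $|\beta|=\sin(\vartheta/2)$, and~\eqref{ZSsystem} gives $z_x=2qe^{-ikx}\cos\vartheta$ and $(\cos\vartheta)_x=-2\re(qe^{-ikx}\bar z)$. The function $z$ is real-analytic and not identically zero, so its zeros are isolated. Away from them, write $qe^{-ikx}=e^{i\psi}(q_1+iq_2)$ with $q_1$ and $q_2$ real. We get
\begin{equation*}
\vartheta_x=2q_1,\qquad \psi_x=2q_2\cot\vartheta.
\end{equation*}
Let $\chi(\vartheta)=\vartheta-\pi+\pi\cos(\vartheta/2)$, which vanishes at $0$ and $\pi$. The function $\Phi=\frac12\chi(\vartheta)e^{i\psi}$ is therefore continuous on $\mathbb R$ and vanishes at $\pm\infty$. Moreover,
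\begin{equation}
qe^{-ikx}-\Phi_x=e^{i\psi}\left[(1-\chi')\,q_1+i(1-\chi\cot\vartheta)\,q_2\right]. \label{remainder}
\end{equation}
We claim that
\begin{equation}
0\le1-\chi\cot\vartheta\le1-\chi'=\frac\pi2\sin\frac\vartheta2,\qquad 0<\vartheta<\pi. \label{claim}
\end{equation}
Since $\chi$ is concave, $0\le\chi\le\vartheta$, which gives the first inequality. The second states that $\Lambda=\chi\cos\vartheta-\chi'\sin\vartheta\ge0$. Here $\Lambda(0)=\Lambda(\pi)=0$ and $\Lambda'=-(\chi+\chi'')\sin\vartheta$. The function $\chi+\chi''=\vartheta-\pi+\frac{3\pi}{4}\cos(\vartheta/2)$ is concave, negative at $0$, and zero at $\pi$. Thus $\Lambda$ first increases and then decreases, and~\eqref{claim} follows.

Integrating~\eqref{remainder}, we obtain
\begin{equation*}
|\widehat q(k,t)|\le\frac\pi2\int_{-\infty}^{\infty}|q||\beta|\,dx\le\frac\pi2\,(2a)^{1/2}\left(\int_{-\infty}^{\infty}|\beta|^2dx\right)^{1/2},
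\end{equation*}
and~\eqref{beta} gives~\eqref{poisson}. For the sharpness, take a maximizer from Theorem~\ref{area}, put $k=b_1$, and let every $a_j$ tend to $1$. The left-hand side of~\eqref{poisson} equals $N\pi$, and the right-hand side tends to $N\pi$.
\end{proof}

We turn to large wavenumbers, where the spectrum is governed by the complex singularities closest to the real axis~\cite{SSF}. The difficulty is to control them uniformly in the norming constants. For fixed $p_1,\dots,p_N$, define the \emph{spectral envelope}
\begin{equation*}
\mathcal E(k)=\sup\left\{|\widehat q(k,t)|:\ t\in\mathbb R,\ c_1,\dots,c_N\in\mathbb C\setminus\{0\}\right\}.
\end{equation*}
Let $\delta$ be the smallest positive zero of $\det G(y)$, where $G$ is the Hermitian matrix of Pick type
\begin{equation}
G(y)=\left[\frac{\cos\left(y(\bar p_j+p_l)/2\right)}{\bar p_j+p_l}\right]_{j,l=1}^N. \label{pick}
\end{equation}
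Since $G(0)>0$ and $G_{jj}=\cos(a_jy)/(2a_j)$, this zero exists and $a_j\delta\le\pi/2$ for all $j$. Put $P(y)=\re e^{-iyA}$. The congruence
\begin{equation}
C^{1/2}P(y)C^{1/2}=\re\left(Ce^{-iyD}\right)=2e^{iy\bar D/2}G(y)e^{-iyD/2} \label{congruence}
\end{equation}
shows that $P(y)>0$ for $|y|<\delta$, while $P(\pm\delta)$ are positive semidefinite and singular. We write $T=e^{-i\delta A}$. The following lemma uses fractional powers of accretive matrices, in the manner of~\cite{Kato61}.

\begin{lemma}\label{kernel}
The kernel of $P(\delta)$ is spanned by a single vector $f$. It satisfies
\begin{equation}
f^*P'(\delta)f=-i(f^*g)(g^*Tf)<0, \label{slope}
\end{equation}
and no entry of $C^{-1/2}f$ or $C^{1/2}f$ is zero.
\end{lemma}

\begin{proof}
Abbreviate $P=P(\delta)$. Since $a_j\delta\le\pi/2$, we have
\begin{equation*}
e^{-i\theta\delta A}=T^\theta=\frac{\sin\pi\theta}{\pi}\int_0^\infty s^{\theta-1}T(s+T)^{-1}ds,\qquad 0<\theta<1.
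\end{equation*}
The real part of $T(s+T)^{-1}$ is $(s+T^*)^{-1}(sP+T^*T)(s+T)^{-1}>0$. Keeping only $1\le s\le2$ in the integral, we see that $P(\theta\delta)\ge m\sin(\pi\theta)I$ with $m>0$ independent of $\theta$. Letting $\theta\to1$ gives $f^*P'(\delta)f<0$ for every nonzero $f\in\ker P$. For such a vector, $T^*f=-Tf$, and so
\begin{equation*}
P'(\delta)f=-\tfrac i2(A+A^*)Tf=-ig\,(g^*Tf).
\end{equation*}
This proves~\eqref{slope}. In particular, $f\mapsto g^*f$ is injective on $\ker P$, which is therefore one-dimensional.

By~\eqref{slope}, $g^*Tf=i\gamma\,g^*f$ with $\gamma$ real. The vector $h=(T-i\gamma)^*g$ satisfies $h^*f=0$, and~\eqref{algebra} gives
\begin{equation*}
A^*P+PA=gg^*T+T^*gg^*=gh^*+hg^*.
\end{equation*}
Applying this to $f$ yields $PAf=(g^*f)h$. Hence $A_1=A-Afg^*/(g^*f)$ satisfies $A_1^*P+PA_1=0$ and $A_1f=0$. If $A_1v=\lambda v$ with $v\ne0$ and $\re\lambda\ne0$, then $v^*Pv=0$. This makes $v$ a multiple of $f$ and forces $\lambda=0$. Thus every eigenvalue of $A_1$ has real part zero.

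The $j$th row $\ell$ of $C^{-1/2}$ satisfies $\ell A=p_j\ell$. If $\ell f=0$, then $\ell A_1=p_j\ell$, which contradicts $a_j>0$. The rows of $C^{1/2}$ are left eigenvectors of $A^*$, and the same argument with $(A^*,T^*)$ in place of $(A,T)$ treats $C^{1/2}f$.
\end{proof}

\begin{theorem}\label{tail}
Let $k_0=\delta^{-1}\ln|g^*Tf/g^*f|$. Then
\begin{equation}
\mathcal E(k)=\pi\sech\left(\delta(k-k_0)\right)\left(1+o(1)\right)\qquad\text{as }k\to\pm\infty. \label{envelope}
\end{equation}
\end{theorem}

\begin{proof}
Time can be absorbed in $c=(c_1,\dots,c_N)$, so we set $t=0$ and denote the profile by $q_c$.

\emph{Step 1: a compact parameter space.} Write $c_j=\sigma_j/\tau_j$ with $|\sigma_j|^2+|\tau_j|^2=1$. By~\eqref{soliton}, the meromorphic continuation of the profile is $q_c(\zeta)=2\sum_jU_j$, where $U,V\in\mathbb C^N$ solve
\begin{equation}
\tau_jU_j+\sigma_je^{p_j\zeta}(\bar CV)_j=\sigma_je^{p_j\zeta},\qquad \bar\tau_jV_j-\bar\sigma_je^{\bar p_j\zeta}(CU)_j=0. \label{system}
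\end{equation}
Cramer's rule gives $q_c(\zeta)=Q(c,\zeta)/\Delta(c,\zeta)$, where $\Delta$ is the determinant of~\eqref{system}. Neither $Q$ nor $\Delta$ changes when a pair $(\sigma_j,\tau_j)$ is multiplied by a unimodular number. Both are therefore smooth in $c$ on the product $\mathbb X$ of $N$ Riemann spheres, and entire in $\zeta$.

For $|\omega|=1$, we have $\Delta(\omega c,\zeta)=\Delta(c,\zeta)$ and $Q(\omega c,\zeta)=\omega Q(c,\zeta)$. Hence $Q$ vanishes at the points of $\{0,\infty\}^N$, and by Lipschitz continuity,
\begin{equation}
|Q(c,iy)|\le\text{const}\cdot\sum_{j=1}^N\sech(\ln|c_j|),\qquad c\in\mathbb X,\quad |y|\le2\delta. \label{numerator}
\end{equation}
For real $x$, put $c(x)=(c_je^{p_jx})_j$. Then $q_c(x+iy)=q_{c(x)}(iy)$, and $\Delta(c,x+iy)$ is a positive multiple of $\Delta(c(x),iy)$.

\emph{Step 2: the zeros of $\Delta$.} Let $(U,V)$ solve the homogeneous version of~\eqref{system} at $\zeta=iy$, and put $W=\bar V$. Then
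\begin{equation}
\tau_jU_j=-\sigma_je^{iyp_j}\overline{(CW)_j},\qquad \tau_jW_j=\sigma_je^{-iyp_j}\overline{(CU)_j}. \label{homogeneous}
\end{equation}
Eliminating the nonzero pair $(\sigma_j,\tau_j)$ and summing over $j$, we obtain
\begin{equation*}
U^*Ce^{-iyD}U+W^*Ce^{iyD}W=0.
\end{equation*}
We take the real part and use~\eqref{congruence}. If $|y|<\delta$, then $U=W=0$, so $\Delta(c,iy)\ne0$ on all of $\mathbb X$.

Let $y=\delta$ and $F=C^{-1/2}f$. The kernel of $P(-\delta)=(T^*)^{-1}P(\delta)T^{-1}$ is spanned by $Tf$. Hence $U=\mu F$ and $W=\nu e^{-i\delta D}F$ for some scalars $\mu$ and $\nu$. Since $Ce^{-i\delta D}F=-e^{i\delta\bar D}CF$, the equations~\eqref{homogeneous} reduce to
\begin{equation*}
\mu\,\tau_jF_j=\bar\nu\,\sigma_j\overline{(CF)_j},\qquad \nu\,\tau_jF_j=\bar\mu\,\sigma_j\overline{(CF)_j}.
\end{equation*}
All $F_j$ and $(CF)_j$ are nonzero by Lemma~\ref{kernel}, so a nontrivial solution requires $|\mu|=|\nu|$. It follows that $\Delta(c,i\delta)=0$ exactly on the circle
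\begin{equation*}
\Gamma=\{\omega c^\circ:|\omega|=1\},\qquad c_j^\circ=F_j\big/\,\overline{(CF)_j}.
\end{equation*}

\emph{Step 3: the residue.} For $c=c^\circ$ and $x=0$, we have $K\bar f=f$. As $K$ is symmetric, $K^*f=\bar f$, $Sf=f$, and $f^*w=g^*f$. The continuation of~\eqref{compact} is
\begin{equation*}
q_{c^\circ}(iy)=2g^*M(y)^{-1}w,\qquad M(y)=e^{-iyA}+Se^{iyA^*},
\end{equation*}
and $\det M(y)$ differs from $\Delta(c^\circ,iy)$ by a nonvanishing analytic factor. By Step~2, $\ker M(\delta)$ is spanned by $f$. Also $f^*M(y)=2f^*P(y)$, so $f^*M(\delta)=0$, and $f^*M'(\delta)f\ne0$ by~\eqref{slope}. The zero of the determinant is therefore simple, and
\begin{equation*}
M(y)^{-1}=\frac{ff^*}{2(y-\delta)f^*P'(\delta)f}+O(1).
\end{equation*}
Thus, for $c\in\Gamma$, the residue of $q_c$ at $i\delta$ has modulus $|g^*f|/|g^*Tf|=e^{-\delta k_0}$.

\emph{Step 4: the contour.} Take any sequence $k_n\to-\infty$ and any parameters $c^{(n)}\in(\mathbb C\setminus\{0\})^N$. Translations preserve $|\widehat q|$, so we may assume that $|c_1^{(n)}|=|c_1^\circ|$. After passing to a subsequence, $c^{(n)}\to c^\infty$ in $\mathbb X$. For $|x|\ge1$, the points $c^{(n)}(x)$ lie in the compact set
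\begin{equation*}
\mathbb Y=\left\{c\in\mathbb X:\ \big|\ln|c_1/c_1^\circ|\big|\ge a_1\right\},
\end{equation*}
which does not meet $\Gamma$. By Step~2, we can choose $0<\varepsilon<\delta$ such that $\Delta(c,iy)\ne0$ on $\mathbb Y\times[0,\delta+\varepsilon]$. After decreasing $\varepsilon$, the entire function $\Delta(c^\infty,\cdot)$ has no zero in the rectangle $|\re\zeta|\le1$, $0\le\im\zeta\le\delta+\varepsilon$, except for the simple zero $i\delta$ when $c^\infty\in\Gamma$.

By Hurwitz's theorem, for large $n$ the function $q_{c^{(n)}}$ has at most one pole $\zeta_n$ in the strip $0\le\im\zeta\le\delta+\varepsilon$. If present, this pole is simple, $\im\zeta_n\ge\delta$, and its residue $r_n$ satisfies $|r_n|\to e^{-\delta k_0}$. The denominator $|\Delta(c^{(n)}(x),iy)|$ is bounded below, uniformly for large $n$, on the upper edge of the strip and on the part of the strip where $|x|\ge1$. By~\eqref{numerator}, the $L^1$ norm of $q_{c^{(n)}}$ on the upper edge is at most a constant times $\sum_j\pi/a_j$, and the vertical sides of a long rectangular contour contribute nothing in the limit. The residue theorem gives
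\begin{equation*}
\widehat q_{c^{(n)}}(k_n)=2\pi i\,r_ne^{-ik_n\zeta_n}+O\left(e^{(\delta+\varepsilon)k_n}\right),
\end{equation*}
where the first term is absent if there is no pole. The modulus is at most $2\pi e^{\delta(k_n-k_0)}(1+o(1))$, with asymptotic equality for the constant sequence $c^{(n)}=c^\circ$. Since the sequences were arbitrary, \eqref{envelope} holds as $k\to-\infty$.

For $k\to\infty$, we repeat Steps 2--4 in the lower half-plane, with $(-\delta,T^{-1},Tf)$ in place of $(\delta,T,f)$. The vectors $C^{-1/2}Tf=e^{-i\delta D}F$ and $C^{1/2}Tf=-e^{i\delta\bar D}CF$ have no zero entries, and $P'(-\delta)Tf=-ig\,(g^*f)$. The residue at $-i\delta$ consequently has modulus $|g^*Tf|/|g^*f|=e^{\delta k_0}$, and $\mathcal E(k)=2\pi e^{-\delta(k-k_0)}(1+o(1))$, as required.
\end{proof}

For $N=1$, we have $\delta=\pi/(2a_1)$ and $k_0=b_1$, and~\eqref{envelope} holds without an error term. For $(p_1,p_2)=(1,3)$, the parameters of $2\sech x$, we find
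\begin{equation*}
\det G(y)=\frac{\cos^22y+2\cos2y-2}{48},\qquad \delta=\frac12\arccos\left(\sqrt3-1\right).
\end{equation*}
Here $k_0=0$, because complex conjugation preserves the family of profiles and makes $\mathcal E$ even. This rate is smaller than the rates $\pi/2$ and $\pi/6$ of the two solitons in isolation.

\section{Soliton characteristics}\label{characteristics}

We now draw consequences for the distribution of an $N$-soliton in space and in wavenumber.

\begin{definition}[Partial area and worst-case bandwidth]
The \emph{partial area} of $q$ on a measurable set $\Omega\subset\mathbb R$ is $\int_\Omega|q|\,dx$. The \emph{worst-case bandwidth} $B(\epsilon)$ at level $\epsilon>0$ is the length of the smallest interval outside which $\mathcal E(k)\le\epsilon$.
\end{definition}

The second notion is a variant of the threshold bandwidth in~\cite{Span}, with an absolute threshold and a single band for all norming constants.

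\begin{proposition}
For every set $\Omega$ of finite measure $|\Omega|$,
\begin{equation*}
\int_\Omega|q(x,t)|\,dx\le2N\arctan\left(\sinh\frac{a|\Omega|}{2N}\right).
\end{equation*}
\end{proposition}

\begin{proof}
The sets $u_j(\Omega)$ have measures $m_j=\int_\Omega u_j'\,dx$, whose sum is $a|\Omega|$. The hyperbolic secant is even and decreasing on $[0,\infty)$, so~\eqref{decomposition} gives
\begin{equation*}
\int_\Omega|q|\,dx\le\sum_{j=1}^N\int_{-m_j/2}^{m_j/2}\sech u\,du=2\sum_{j=1}^N\arctan\left(\sinh\frac{m_j}{2}\right).
\end{equation*}
The summand is concave in $m_j\ge0$, and Jensen's inequality finishes the proof.
\end{proof}

Shrinking $\Omega$ to a point recovers the known amplitude bound $|q|\le a$ (see, e.g.,~\cite{Vaibhav}), while letting $\Omega$ fill the line recovers~\eqref{Npi}. The latter has a geometric meaning. Under the Hasimoto transformation~\cite{Hasimoto}, $2|q|$ is the curvature of a vortex filament, so an $N$-soliton filament has total curvature at most $2\pi N$.

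\begin{proposition}
The worst-case bandwidth satisfies
\begin{equation*}
B(\epsilon)=\frac2\delta\ln\frac{2\pi}{\epsilon}+o(1)\qquad\text{as }\epsilon\to0.
\end{equation*}
With $L=a+\frac12(\max_jb_j-\min_jb_j)$, the decay rate obeys
\begin{equation*}
\frac1L\ln\left(1+\frac La\right)\le\delta\le\frac{\pi}{2a}.
\end{equation*}
\end{proposition}

\begin{proof}
By Theorem~\ref{tail}, the endpoints of the band are $k_0\pm\delta^{-1}\ln(2\pi/\epsilon)+o(1)$.

For the upper bound on $\delta$, let $0<y<\delta$ and $J=ie^{-iyA}$, so that $\im J=P(y)>0$. The principal logarithm of $J$ is
\begin{equation*}
\frac{i\pi}{2}I-iyA=\int_0^\infty\left[(1+s)^{-1}I-(s+J)^{-1}\right]ds,
\end{equation*}
and the integrand has positive definite imaginary part. Hence $ygg^*\le\frac\pi2I$, that is, $ya\le\pi/2$.

For the lower bound, note that $P(y)$ is congruent to $\re H(y)$, where $H(y)=e^{-iyA^*/2}e^{-iyA/2}$. We have $H(0)=I$ and $H'(y)=-ie^{-iyA^*/2}gg^*e^{-iyA/2}$. In an orthonormal basis that makes $A$ triangular, the diagonal entries of $\im A$ are the $b_j$. By~\eqref{algebra}, its off-diagonal entries have moduli $|g_j||g_l|$, so they form a matrix of norm at most $a$. The eigenvalues of $\im A$ thus lie in an interval of length $2L$, and for $y\ge0$,
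\begin{equation*}
\|H'(y)\|\le a\,\|e^{iyA/2}\|\,\|e^{-iyA/2}\|\le ae^{Ly}.
\end{equation*}
Therefore $\|H(y)-I\|\le a(e^{Ly}-1)/L$, and $P(y)>0$ as long as this quantity is less than one.
\end{proof}

When all velocities agree, the proposition gives $\ln2\le a\delta\le\pi/2$ for every $N$. The worst-case bandwidth of a bound state at small levels is thus set by the sum of the amplitudes. Treating the solitons as isolated would instead give a rate set by the largest amplitude.

\section{Conclusion}\label{conclusion}

The hyperbolic secant spectrum of the fundamental soliton has two counterparts for interacting solitons. Its height $\pi$ becomes the sharp bound $N\pi$, which holds for the whole pulse area and is attained only by in-phase solitons with a common velocity. Its shape reappears in the tails of the spectral envelope, with $\pi/2$ replaced by the first positive zero of the determinant of~\eqref{pick}. We have not determined the exact envelope at intermediate wavenumbers, where Theorems~\ref{area} and~\ref{local} provide upper bounds.

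\end{document}
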